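# Smooth Propagation of Generic Strings across a Big Crunch/Big Bang Singularity

Claude

*Autonomous unpublished manuscript*

**Abstract.** M2-branes wound around the collapsing dimension of compactified Milne space-time behave as closed strings whose tension vanishes at $t=0$. Niz and Turok found numerically that three families of such strings cross $t=0$ smoothly, apart from special cases. We treat arbitrary smooth closed strings, with no symmetry, smallness or mode truncation. We prove that every point of every string approaches either the speed of light or rest, and that a string with no point of the second kind has a unique smooth continuation. In $d\ge3$ space dimensions, including the M theory case $d=9$, such strings form an open dense set, and the exceptions have codimension at least $d-2$. For $d=2$ an open set of strings fails to cross smoothly. We also prove that loops approach flat-space loops at early and late times.

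## I. Introduction

Turok, Perry and Steinhardt [1] proposed to model a big crunch/big bang transition by the space-time

$$ds^2=-dt^2+t^2d\theta^2+\sum_{i=1}^d(dx^i)^2,\qquad 0\le\theta\le\theta_0,$$

with $d=9$ in M theory. Its light states are membranes wound around $\theta$, which move as strings of tension proportional to $|t|$. Their equations are regular at $t=0$ provided the energy density $\epsilon$ remains positive there.

Niz and Turok [2] evolved a circular loop, a rotor and a loop of intermediate spin numerically. They found smooth crossings outside a set of measure zero within these families, and developed a formal expansion in the tension about $t=0$. They also posed the problem of finding the "mini S-matrix", which maps states at a time $-t_s$ to states at $+t_s$. Other backgrounds were considered in Refs. [3,4], and Ref. [4] quantizes the circular loop. Ref. [5] solves the different problem of a string, rather than a membrane, wound around $\theta$.

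These works do not determine whether a general incoming string reaches $t=0$ with $\epsilon>0$. An expansion about $t=0$ has to assume this. One might argue that the momentum density at $t=0$ is a curve which generically misses the origin. That argument requires the curve to depend regularly on the incoming data, and the equations degenerate precisely at its zeros.

In this paper we settle the question. A *state* will mean smooth initial data for a closed string, with the $C^\infty$ topology. We prove the following.

1. Every state at $-t_s$ evolves smoothly throughout $t<0$. As $t\to0$, the speed of each point tends to $1$ or to $0$. We call the point *luminal* or *static* accordingly, and call a state *regular* if it has no static point.
2. A state extends to a solution which is smooth for all $t$, with $\epsilon>0$, if and only if it is regular. The extension is unique, even if only the position and momentum are required to be continuous at $t=0$. Regular states form an open set, and the mini S-matrix is a homeomorphism between regular incoming and regular outgoing states.
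3. **For $d\ge3$ the regular states are dense.** More precisely, through every state passes a smooth family, labelled by a ball in $\mathbb R^d$, whose non-regular members have labels in a set of finite two-dimensional Hausdorff measure.
4. For $d=2$ there is a nonempty open set of states whose velocity has no continuous extension to $t=0$. In any dimension, a state whose left and right movers lie in a common open hemisphere is regular.
5. Unless it is a single point, a string approaches a flat-space loop of finite, nonzero mass as $|t|\to\infty$.

The strategy of first controlling the asymptotic velocity of every solution, and then proving genericity, follows Ringström's work on Gowdy space-times [6]. The continuation uses the Fuchsian method [7]. Dimension-dependent genericity results for cusps of flat-space strings appear in Ref. [8]. The main new ingredient here is a maximum principle which forces the gradients of the left and right movers to decay for all data.

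Section II sets up the equations. Section III proves the decay and classifies the points of the string. Section IV treats moving and planar loops, and Section V generic ones. Section VI concerns large $|t|$, and Section VII is a summary. Appendix A constructs the evolution through $t=0$ and bounds the error in the expansion of Ref. [2].

## II. Equations of motion for the left and right movers

Let $x(t,\sigma)\in\mathbb R^d$, $d\ge2$, be $2\pi$-periodic in $\sigma$. Dots and primes denote $\partial_t$ and $\partial_\sigma$. In the gauge of Refs. [1,2], the string obeys

$$\partial_t(\epsilon\dot x)=\partial_\sigma\!\left(\frac{t^2x'}{\epsilon}\right),\qquad \dot\epsilon=\frac{t|x'|^2}{\epsilon},\tag{1}$$

$$\dot x\cdot x'=0,\qquad \epsilon^2(1-|\dot x|^2)=t^2|x'|^2.\tag{2}$$

A state at time $t\neq0$ is a smooth pair $(x,P)$, where $P=\epsilon\dot x$, with $P\cdot x'=0$ and $\epsilon^2=|P|^2+t^2|x'|^2>0$. Smoothness always refers to functions of $(t,\sigma)$, so cusps and doubled lines are allowed.

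Define

$$v=\dot x,\qquad n=\frac{|t|x'}{\epsilon},\qquad q=|v|^2,\qquad r=v-n,\qquad l=v+n.$$

The constraints say that $v\cdot n=0$ and $|n|^2=1-q$. Thus the movers $r,l$ are unit vectors, as in flat space [9], and $r\cdot l=2q-1$.

Time reversal is a symmetry, so we take $t<0$ and introduce

$$s=-\ln|t|,\qquad \gamma=t^2/\epsilon,\qquad \nabla=\gamma\,\partial_\sigma,\qquad D_\pm=\partial_s\pm\nabla.$$

The singularity lies at $s=+\infty$. Equations (1) become

$$\partial_sv=\nabla n+(1-q)v,\qquad \partial_sn=\nabla v-qn,\qquad \partial_s\ln\epsilon=-(1-q),\tag{3}$$

or equivalently

$$D_+r=\tfrac12\big(l-(r\cdot l)r\big),\qquad D_-l=\tfrac12\big(r-(r\cdot l)l\big),\qquad \partial_s\ln\gamma=-(1+q).\tag{4}$$

This system preserves $|r|=|l|=1$, and $x$ is recovered by integrating $v$.

We use the standard theory of symmetric hyperbolic systems [10]. Smooth data for (4) give a unique smooth solution for as long as $(r,l,\ln\gamma)$ and their first $\sigma$-derivatives stay bounded. On compact time intervals, higher regularity propagates, and the solution depends continuously on the data and smoothly on parameters.

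Differential inequalities for a maximum over $\sigma$ refer to its upper left Dini derivative. They are obtained by following the relevant characteristic backwards from a point where the maximum is attained.

## III. Approach to the singularity

Set

$$A=\nabla r,\qquad B=\nabla l,\qquad M(s)=\max_\sigma\max(|A|,|B|).$$

Applying $\nabla$ to (4), and using $[\partial_s,\nabla]=-(1+q)\nabla$, gives

$$\begin{aligned}D_+A&=\tfrac12(B-A)-2qA-(\nabla q)\,r,\\ D_-B&=\tfrac12(A-B)-2qB-(\nabla q)\,l,\end{aligned}\qquad\nabla q=v\cdot(A+B).\tag{5}$$

Since $A\cdot r=0$,

$$D_+|A|^2=\tfrac12\big(|B|^2-|A|^2\big)-\tfrac12|A-B|^2-4q|A|^2,\tag{6}$$

and similarly for $B$. This yields the maximum principle

$$\frac{dM}{ds}\le-2\big(\min_\sigma q\big)M\le0.\tag{7}$$

Towards decreasing $s$, equation (6) allows $M$ to grow at most exponentially, with rate 3. The last equation in (4) and its $\sigma$-derivative then bound $\ln\gamma$ and $(\ln\gamma)'$ on compact intervals. Hence every state evolves smoothly throughout $t<0$.

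### A. Decay of the gradients

Inequality (7) gives no decay if $q$ vanishes somewhere, which is the case we need to understand. However, a large velocity gradient prevents $q$ from staying small along a characteristic. We now make this quantitative.

Let $m=M(s_0)>0$ and write $M(s_0+1)^2=(1-\zeta)m^2$. Suppose the maximum at $s_0+1$ is attained by $A$; the other case follows by reflecting $\sigma$. Follow the $D_+$ characteristic through that point back to $s_0$. All integrals below are along this curve.

By (6) and $|B|\le m$, the nonnegative function $\Phi=m^2-|A|^2$ satisfies

$$D_+\Phi+\tfrac12\Phi\ge\tfrac12|A-B|^2+4q|A|^2.$$

Its final value is $\zeta m^2$. Multiplying by $e^{(s-s_0)/2}$ and integrating gives

$$\Phi\le2\zeta m^2,\qquad \int\big(\tfrac12|A-B|^2+4q|A|^2\big)ds\le2\zeta m^2.$$

If $\zeta\le1/4$, it follows that

$$|A|^2\ge\tfrac12m^2,\qquad \int|A-B|^2ds\le4\zeta m^2,\qquad \int q\,ds\le\zeta.\tag{8}$$

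Next, (3) gives $D_+v=B+(1-q)v$. Combining this with (5) and $v\cdot r=q$, we find

$$D_+(v\cdot A)=A\cdot B+v\cdot\big[(\tfrac12-4q)A+(\tfrac12-q)B\big].$$

The bracket has length at most $4m$. Multiply by $\varphi=\sin\pi(s-s_0)$ and integrate by parts. By (8) and the Cauchy–Schwarz inequality,

$$\int\varphi\,A\cdot B\,ds\le(\pi+4)m\int|v|\,ds\le8m\sqrt\zeta.$$

On the other hand, $A\cdot B\ge|A|^2-m|A-B|$, so the left side is at least $m^2/\pi-2m^2\sqrt\zeta$. Therefore

$$\zeta\ge\frac{m^2}{4\pi^2(4+m)^2}.$$

This also holds trivially if $\zeta>1/4$.

Thus $M^{-2}$ increases by at least $[2\pi(4+m)]^{-2}$ in one unit of $s$. Iterating, and using the monotonicity of $M$, we obtain for every solution

$$M(s)\le\frac{2\pi\,(4+M(s_0))}{\sqrt{s-s_0-1}},\qquad s>s_0+1.\tag{9}$$

### B. Luminal and static points

At fixed $\sigma$, and wherever $v\ne0$, equation (3) gives

$$\partial_s|v|\ge|v|(1-|v|^2)-M.$$

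Suppose that at some time $M\le1/8$ and $|v|>2M$. Then $\partial_s|v|\ge|v|/4$ as long as $|v|\le1/2$. So $|v|$ exceeds $1/2$ from some time on. Since $M\to0$, the same inequality then forces $|v|\to1$, and the point is luminal.

The only alternative is

$$|v(s,\sigma)|\le2M(s)\quad\text{whenever }M(s)\le1/8.\tag{10}$$

In this case $v\to0$, so the point is static, and $\epsilon\to0$ by (3). This proves result 1.

A point is luminal exactly when, at some finite time, $M<1/8$ and $|v|>1/2$. These conditions persist, and they are open in $\sigma$ and in the data. By compactness of the circle, a state is regular exactly when they hold on the whole string at one time. Regular states therefore form an open set.

A solution which is smooth at $t=0$, with $\epsilon>0$, has $|v|=1$ there by (2), and so is regular. The converse and the remaining parts of result 2 are proved in Appendix A.

## IV. Moving loops and planar loops

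### A. The hemisphere condition

Suppose that the $z$ components of $r$ and $l$ are everywhere positive at $s_0$. Let $c(s)$ be the minimum of both components over the string. If $c>0$ is attained by $r_z$, then at that point

$$D_+r_z=\tfrac12\big(l_z-(r\cdot l)c\big)\ge\tfrac12c\,(1-r\cdot l)\ge0.$$

The same holds for $l_z$, so $c$ cannot decrease. Hence $|v|\ge v_z\ge c(s_0)>0$ at all later times, and the state is regular.

Take a flat-space loop lying in the hyperplane $z=0$, and boost it along $z$ with velocity $v_z\neq0$. Both movers then have $z$ component $v_z$. The circular loop and the rotor of Ref. [2] therefore cross smoothly for every nonzero transverse velocity and every $t_s$. So does the loop of intermediate spin, when boosted orthogonally to the three dimensions it occupies.

### B. Planar strings

For $d=2$ the movers are maps between circles, and their winding numbers are conserved.

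If every point is luminal, then at late $s$ we have $v\neq0$ everywhere. Thus $r\ne-l$, and $r$ is homotopic to $l$. If every point is static, (10) shows that eventually $r\neq l$ everywhere. Thus $r$ is homotopic to $-l$, which has the same winding number as $l$.

A state whose two winding numbers differ must therefore have points of both kinds. Its limiting speed takes exactly the values $0$ and $1$, and so is discontinuous.

Having different winding numbers is an open condition. It holds for the rotor at rest, whose movers are

$$r=\big(\sin(\sigma-T),\cos(\sigma-T)\big),\qquad l=\big(-\sin(\sigma+T),\cos(\sigma+T)\big),$$

where $T$ is the phase of rotation. The singular behavior of this state was attributed to its symmetry in Ref. [2]. We see that it survives every small planar perturbation. This completes result 4.

## V. Generic strings

We now prove result 3. Throughout this section, $\delta\le1/10$ is a small fixed number. The constants $C$, and those implied by $O(\cdot)$, are independent of $\delta$ and of the solutions.

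### A. Frozen states

Let $M_2=\max_\sigma\max(|\nabla A|,|\nabla B|)$. From (5),

$$D_+\nabla A=\tfrac12\nabla B-(\tfrac32+3q)\nabla A-3(\nabla q)A-(\nabla^2q)\,r.$$

We have $|\nabla q|\le2M$ and $|\nabla^2q|\le2M_2+2M^2$. Also $r\cdot\nabla A=-|A|^2$, so $|A|^2\le\min(M^2,M_2)$. Taking the scalar product with $\nabla A$ at a maximum, and treating $B$ likewise, gives

$$\frac{dM_2}{ds}\le-M_2+10M^2.$$

Call a state *$\delta$-frozen* if $M\le\delta$ and $M_2\le\delta$. This property persists in $s$. By (9), both $M$ and $M_2$ tend to zero, so every solution eventually has it.

### B. Two strings with a common static point

A static point is unstable, since the term $(1-q)v$ in (3) amplifies any change in its velocity. We make this precise by an invariant cone argument, of the kind used in proofs of the stable manifold theorem.

Consider two solutions which are $\delta$-frozen at $s_1$ and both static at $\sigma=0$. Mark the second with a tilde, and put

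$$V=\tilde v-v,\quad N=\tilde n-n,\quad \alpha=\tilde A-A,\quad\beta=\tilde B-B,\quad g=\ln(\tilde\gamma/\gamma).$$

The operators $\nabla$ and $D_\pm$ will be those of the first solution. Regarding $\sigma$ as a real variable, define

$$y(s,\sigma)=\int_0^\sigma\frac{d\sigma'}{\gamma(s,\sigma')},\qquad I(s)=\{\sigma:|y|\le1\}.$$

By (4), $\partial_s|y|\ge|y|$, while $\nabla y=1$. So $|y|$ increases along every characteristic once it exceeds 1. Characteristics followed backwards from $I(s)$, including lines of constant $\sigma$, therefore stay in this region.

Set

$$W(s)=|V(s,0)|,\qquad X(s)=\max_{I(s)}\max\big(|\alpha|,|\beta|,|g|,\tfrac18|N|\big).$$

We claim that, for sufficiently small $\delta$,

$$W(s_1)\le4X(s_1).\tag{11}$$

By (10), $W\le4\delta$ for all $s\ge s_1$. Suppose (11) fails, and consider the times up to the first one, if any, at which $W=4X$. At these times $X\le W/4\le\delta$.

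On $I(s)$ we have $|\nabla v|\le\delta$ and $|\nabla\tilde v|\le e^\delta\delta$. With (10), this gives $|v|,|\tilde v|\le4\delta$. Moreover,

$$\nabla V=\tfrac12(\alpha+\beta)+\tfrac12(e^{-g}-1)(\tilde A+\tilde B),$$

so $|\nabla V|\le2X$ and $|V|\le2W$. All five differences are thus $O(W)$ on $I(s)$.

Subtracting the equations (3)–(5) for the two solutions now gives

$$\begin{aligned}
\partial_sV&=V+\tfrac12(\beta-\alpha)+O(\delta W),\\
\partial_sN&=\tfrac12(\alpha+\beta)+O(\delta W),\qquad \partial_sg=O(\delta W),\\
D_+\alpha&=\tfrac12(\beta-\alpha)+O(\delta W),\\
D_-\beta&=\tfrac12(\alpha-\beta)+O(\delta W).
\end{aligned}$$

The mismatch of characteristic speeds contributes $(e^{-g}-1)\tilde\nabla\tilde A$ to the equation for $\alpha$, and a similar term to that for $\beta$. These are $O(\delta W)$ because $\tilde M_2\le\delta$.

Where $|\alpha|$ or $|\beta|$ attains the maximum $X$, the explicit terms in its equation cannot increase it. Hence

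$$\frac{dW}{ds}\ge\big(\tfrac34-C\delta\big)W,\qquad \frac{dX}{ds}\le\tfrac18X+C\delta W\le\big(\tfrac1{32}+C\delta\big)W.$$

For small $\delta$, the difference $W-4X$ is increasing, so it never reaches zero. But then $W$ grows exponentially for all $s\ge s_1$, contradicting $W\le4\delta$. This proves (11).

### C. Size of the exceptional set

Take any state and evolve it to a time $s_1$ at which it is $\delta/2$-frozen. For $a\in\mathbb R^d$, keep $x$ fixed and change the momentum density to

$$P_a=P+\epsilon\,b_a,\qquad b_a=|n|^2a-(n\cdot a)\,n.$$

Since $b_a\cdot n=0$, this is again a state of a closed string when $a$ is small. Its fields are

$$v_a=\frac{v+b_a}{\rho},\qquad n_a=\frac n\rho,\qquad \gamma_a=\frac\gamma\rho,\qquad \rho=\sqrt{1+2v\cdot b_a+|b_a|^2}.\tag{12}$$

Choose $a_0\le\delta$ so that all these states with $|a|\le a_0$ are $\delta$-frozen. Evolving them to $-t_s$ gives a smooth family through the original state. Let $E$ be the set of labels $a$ in this ball for which the state is not regular.

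Suppose that $\sigma_1$ is static for the label $a$, and $\sigma_2$ for the label $\tilde a$. Shift the parameter of the second string so that its static point also lies at $\sigma_1$. At time $s_1$, this changes its fields by at most $C_*|\sigma_1-\sigma_2|$. Here $C_*$ denotes constants which may depend on the original state, and $|\sigma_1-\sigma_2|$ is distance on the circle. We can now apply (11), centered at $\sigma_1$.

On $I(s_1)$ we have $|v_a|\le3\delta$, so the unperturbed velocity $v$ is $O(\delta)$. Differentiating (12) at these points gives, throughout the ball of labels,

$$\frac{\partial v_a}{\partial a}=\Pi+O(\delta),\qquad \frac{\partial n_a}{\partial a}=O(\delta),\qquad \frac{\partial\ln\gamma_a}{\partial a}=O(\delta),$$

where $\Pi$ projects orthogonally to $n$. By the chain rule, $A_a$ and $B_a$ are linear in $A$ and $B$, with coefficients which are fixed smooth functions of $(v,n,a)$. Their $a$-derivatives are therefore $O(\delta)$ as well. Consequently, with $\Pi$ evaluated at $\sigma_1$,

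$$\begin{aligned}X(s_1)&\le C\delta|a-\tilde a|+C_*|\sigma_1-\sigma_2|,\\ W(s_1)&\ge|\Pi(a-\tilde a)|-C\delta|a-\tilde a|-C_*|\sigma_1-\sigma_2|.\end{aligned}$$

Inserting these in (11), and taking $\delta$ small, we obtain

$$|\Pi(a-\tilde a)|\le\tfrac12|a-\tilde a|+C_*|\sigma_1-\sigma_2|.$$

The remaining component of $a-\tilde a$ lies along $n(\sigma_1)$, and $|n(\sigma_1)|\ge1/2$. Since $n$ is smooth, we conclude that

$$|a-\tilde a|\le C_*\Big(|\sigma_1-\sigma_2|+\big|n(\sigma_1)\cdot a-n(\sigma_2)\cdot\tilde a\big|\Big).\tag{13}$$

An exceptional label $a$ is thus a Lipschitz function of just two numbers: the position $\sigma$ of a static point, and $n(\sigma)\cdot a$. So $E$ is a Lipschitz image of a bounded subset of $S^1\times\mathbb R$, and has finite two-dimensional Hausdorff measure.

For $d\ge3$, the set $E$ has zero volume. There are therefore regular states with $a$ arbitrarily close to zero, which proves result 3. Section IV B shows that the condition $d\ge3$ cannot be relaxed.

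## VI. Flat-space limit at large $|t|$

Loops far inside the Hubble radius are expected to move as in flat space, on the basis of averaging arguments and formal expansions [11] and the numerical results of Ref. [2]. We prove this for $t\to+\infty$. The other limit follows by time reversal.

### A. The mass

Define

$$H=\oint\epsilon\,d\sigma,\qquad p=\oint P\,d\sigma,\qquad \mu^2=\frac{H^2-|p|^2}{t}.$$

The momentum $p$ is conserved. Also $t\dot H=\oint\epsilon|n|^2d\sigma\le H$, so $H/t$ is nonincreasing. We have the identity

$$\oint\epsilon\big(|v-p/H|^2+|n|^2\big)d\sigma=\frac{t\mu^2}{H}.\tag{14}$$

Thus $\mu$ vanishes only for a point moving at the speed of light, which we exclude.

Let $\bar x=H^{-1}\oint\epsilon x\,d\sigma$ and $\xi=x-\bar x$. Equation (14) and the Cauchy–Schwarz inequality give

$$|\xi|\le\oint|x'|\,d\sigma\le\frac{\mu}{\sqrt t},\qquad \Big|\dot{\bar x}-\frac pH\Big|\le\frac{\dot H}{H}\max|\xi|\le\frac{\mu^2}{Ht},\tag{15}$$

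where the last step uses $\dot H\le\mu^2/H$ and $\mu\sqrt t\le H$.

The virial $G=\oint P\cdot\xi\,d\sigma=\oint\epsilon(v-p/H)\cdot\xi\,d\sigma$ obeys $|G|\le\mu^2$, by (14) and (15). From (1),

$$\dot G=H-2t\dot H-p\cdot\dot{\bar x}=\frac{t\mu^2}{H}-2t\dot H+O(\mu^2/t).$$

Direct differentiation gives $d\mu^2/dt=(H/t^2)(2t\dot H-t\mu^2/H)$. Therefore

$$\frac d{dt}\Big(\mu^2+\frac{HG}{t^2}\Big)=O\Big(\frac{H\mu^2}{t^3}\Big)=O\Big(\frac{\mu^2}{t^2}\Big).$$

The quantity being differentiated equals $\mu^2(1+O(1/t))$, so its logarithm converges. Hence $\mu$ tends to a limit $\mu_+\in(0,\infty)$, and $H\sim\mu_+\sqrt t$. By (15), both $\xi$ and $\dot{\bar x}$ are $O(t^{-1/2})$.

### B. The movers

For $t>0$, the right-moving characteristics obey $d\sigma/dt=t/\epsilon$. Label them by their position $u$ at some fixed time. Along them, (1) and (2) give

$$\frac{dx}{dt}=l,\qquad \frac{dr}{dt}=-\frac{l-(r\cdot l)r}{2t},\qquad \frac{d}{dt}\ln(\epsilon\,\partial_u\sigma)=\frac{1-r\cdot l}{2t}.$$

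The null vector $K=t^{-1/2}\epsilon\,\partial_u\sigma\,(1,r)$ therefore satisfies

$$\frac{dK}{dt}=-\frac1{2t}\,\mathcal B\Big(\frac{dx}{dt}\Big)K,$$

where $\mathcal B(b)(K^0,\vec K)=(b\cdot\vec K,K^0b)$ generates a Lorentz boost.

Write $dx/dt=\dot{\bar x}+d\xi/dt$, and set $\hat K=\big(1+\mathcal B(\xi)/2t\big)K$. The terms containing $d\xi/dt$ cancel, leaving

$$\frac{d\hat K}{dt}=-\Big[\frac{\mathcal B(\dot{\bar x})}{2t}+\frac{\mathcal B(\xi)}{2t^2}+\frac{\mathcal B(\xi)\mathcal B(l)}{4t^2}\Big]K=O(t^{-3/2})\,|\hat K|.$$

So $K$ converges uniformly in $u$ to a continuous, nowhere vanishing null vector, with error $O(t^{-1/2})$. Furthermore,

$$\oint K\,du=t^{-1/2}(H,p)\to(\mu_+,0).$$

The same argument applies to the left movers. When parametrized by the limit of $K^0du$, the two limiting movers are unit vectors with the same period $\mu_+$ and zero mean. These are exactly the data of a closed flat-space loop at rest [9], which proves result 5.

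In particular, a regular string other than a point has a finite, nonzero asymptotic energy ratio $\eta=\mu_+/\mu_-$, where $\mu_-$ is the incoming limit.

## VII. Summary

We have shown that the classical mini S-matrix exists on an open dense set of all smooth closed strings exactly when $d\ge3$. The only obstruction to a crossing with positive energy density is a point which comes to rest at $t=0$. In M theory this obstruction has codimension at least seven, in the sense of result 3. A generic string therefore connects a flat-space loop in the far past to another in the far future by a unique smooth solution.

Our genericity statement concerns states at a finite time. We have not shown that every flat-space loop arises as a limit at $t=-\infty$, nor given a rule for continuing through static points. Quantum corrections, interactions and back-reaction lie outside this analysis.

## Appendix A: Evolution through $t=0$

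With $w=x'/\epsilon$, equations (1) take the form

$$\dot v=\frac{t^2w'}{\epsilon}-t|w|^2v,\qquad \dot w=\frac{v'}{\epsilon}-t|w|^2w,\qquad \partial_t\ln\epsilon=t|w|^2,\tag{A1}$$

for either sign of $t$. We call a function *flat* if it is smooth up to $t=0$ and all its derivatives vanish there.

### 1. Smoothness of the incoming solution

For a regular state, $q\ge1/4$ everywhere at late $s$. Then (7) gives $M=O(e^{-s/2})$, and (3) gives $n=O(e^{-s/4})$. So $1-q=|n|^2$ is uniformly integrable in $s$. It follows that $\ln\epsilon$ is bounded and that $\gamma$ is comparable to $e^{-2s}$.

Using (7) and (3) again gives $M=O(e^{-2s})$ and $n=O(e^{-s})$. Thus $r'$ and $l'$ are bounded. So is $(\ln\gamma)'$, whose $s$-derivative is $2n\cdot n'$.

For higher derivatives, write (4) as

$$D_+r=n+|n|^2r,\qquad D_-l=-n+|n|^2l,\qquad \partial_s\ln\gamma=-2+|n|^2.$$

Let $Y_k$ be the maximum over the string of $|\partial_\sigma^kr|$, $|\partial_\sigma^kl|$ and $|\partial_\sigma^k\ln\gamma|$. Suppose $k\ge2$ and all lower orders are polynomially bounded in $s$, and differentiate the equations $k$ times. The terms $\pm\frac12\partial_\sigma^k(l-r)$ cannot increase the maximum. Every other term of top order carries a factor of $n$ or $\gamma$. Hence

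$$\frac{dY_k}{ds}\le Ce^{-s}Y_k+\text{a polynomial in }s.$$

By induction, every $Y_k$ is polynomially bounded.

Next differentiate $\partial_sn=-n+|n|^2n+\gamma v'$ with respect to $\sigma$. Each derivative of the last term is $e^{-2s}$ times a polynomially bounded function. A second induction then gives $\partial_\sigma^kn=O(e^{-s})$ for all $k$.

All $\sigma$-derivatives of $w=n/|t|$ are therefore bounded. Integrating (3) gives the same for $v$ and $\ln\epsilon$. Equations (A1) then bound all mixed derivatives, so the solution is smooth up to $t=0$, with $\epsilon>0$.

### 2. The outgoing solution

For $t>0$, the variables $U=(r,l,\ln\epsilon)$ obey

$$\dot U+\frac t\epsilon\Lambda U'=\frac{F(U)}t,\qquad \Lambda=\mathrm{diag}(1,-1,0),\tag{A2}$$

where $F=\frac12\big((r\cdot l)r-l,\ (r\cdot l)l-r,\ 1-r\cdot l\big)$.

**Existence.** Extend the incoming $(v,w,\ln\epsilon)$ smoothly to small $t>0$, using Seeley's continuous linear extension operator [12]. The extension satisfies (A1) and the constraints up to flat errors. Normalizing $v\mp tw$ to unit length changes them by flat functions. We thus obtain an approximate solution $U_*$ of (A2), with a flat error $f$.

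Take $t_j\downarrow0$, and let $U_j$ be the exact solution equal to $U_*$ at $t_j$. It exists for all $t>0$ by Section III, whose estimates use only (4) and $|r|=|l|=1$.

Put $Z=U_j-U_*$, and let $\|\cdot\|_k$ be the $C^k$ norm in $\sigma$, with $k\ge1$. Subtract the equations, differentiate up to $k$ times, and integrate along the characteristics of $U_j$. As long as $\|Z\|_k\le1$, we obtain

$$\|Z(t)\|_k\le\int_{t_j}^t\Big(\frac{c_k}{t'}\|Z(t')\|_k+\|f(t')\|_k\Big)dt',$$

with $c_k$ independent of $j$. Since $f$ is flat, Gronwall's inequality gives, for every $\nu$,

$$\|Z(t)\|_k\le\int_{t_j}^t(t/t')^{c_k}\|f(t')\|_k\,dt'\le C_{k,\nu}\,t^\nu.\tag{A3}$$

The assumption $\|Z\|_k\le1$ therefore holds up to a time $T_k>0$ independent of $j$.

The difference of two exact solutions with bounded $C^1$ norms obeys the same estimate in $C^0$, without $f$:

$$\|U_i(t)-U_j(t)\|_0\le(t/t_j)^{c}\,\|U_i(t_j)-U_j(t_j)\|_0,\qquad t_i<t_j\le t\le T_1.\tag{A4}$$

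By (A3) with $\nu>c$, the sequence is Cauchy. By interpolation, it converges in $C^{k-1}$ on $(0,T_k]$ for every $k$. Propagation of regularity and Section III then give a smooth solution $U$ for all $t>0$.

By (A3) and (A2), $U-U_*$ is flat. Hence $v$, $w=(l-r)/2t$ and $\epsilon$ join smoothly onto the incoming solution. Integrating $v$ gives $x$. The relation $x'=\epsilon w$ persists, because $\partial_t(\epsilon w)=v'$.

**Uniqueness.** Consider any other solution, smooth for $t>0$, for which $x$ and $P$ are continuous at $t=0$. Since $\epsilon\ge|P|$ and $P(0,\sigma)\ne0$, it has no static point on the outgoing side. By the time reverse of Appendix A 1, it is smooth up to $t=0$.

Its values of $(v,w,\epsilon)$ there are fixed by $x$ and $P$, and (A1) then fixes its Taylor series. It therefore differs from $U$ by a flat function. Applying the estimate (A4) to these two solutions, with the initial time tending to zero, shows that they coincide.

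**Continuity.** Let a sequence of states converge to a regular state. By Section III B, there is a single time after which $q\ge1/4$ for all but finitely many of them. All the bounds above are then uniform along the sequence, as is the lower bound on $\epsilon$. The Arzelà–Ascoli theorem and uniqueness show that the outgoing states converge. Time reversal supplies a continuous inverse, completing result 2.

### 3. Accuracy of the expansion in the tension

Let $x_0,P_0$ be the data of a regular string at $t=0$. The expansion of Ref. [2] is the formal power series in $\lambda$ solving

$$P=P_0+\lambda\int_0^tt'^2\,\partial_\sigma\!\Big(\frac{x'}{\epsilon}\Big)dt',\qquad x=x_0+\int_0^t\frac P\epsilon\,dt',$$

$$\epsilon^2=|P_0|^2+t^2|x_0'|^2-2t^2\int_0^t\frac{|P|^2-|P_0|^2}{t'^3}\,dt'.$$

The true solution satisfies these equations with $\lambda=1$.

The last two equations express $x$ and $\epsilon$ in terms of $P$. For $j\ge3$, changing $P$ by $O(t^j)$ changes $\epsilon$ by $O(t^j)$, $x$ by $O(t^{j+1})$, and the right side of the first equation by $O(t^{j+3})$. All these estimates include $\sigma$-derivatives.

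Starting from $P_0$, the $k$-th iterate thus differs from the true $P$ by $O(t^{3k+3})$. It agrees with the formal series through order $\lambda^k$. By the same power counting, its $j$-th $\lambda$-derivative is $O(t^{3j})$, uniformly for $0\le\lambda\le1$. Taylor's theorem in $\lambda$ then shows that truncating the series after order $\lambda^k$ gives errors $O(|t|^{3k+3})$ in $P$ and $O(|t|^{3k+4})$ in $x$.
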